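\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dm}{D_{match}}
\newcommand{\Dc}{D_{curve}}
\newcommand{\Do}{D_{opt}}

\begin{document}

\title{The intrinsic matching distance is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rank invariants of continuous vector-valued functions are known to be
stable for the matching distance. We determine the strongest form of
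this statement: the largest stable distance between rank invariants is
the length metric induced by the matching distance. This holds for any
number of parameters, any homology degree and any field. The optimal
distance can exceed the matching distance, the erosion distance and all
comparisons along monotone curves by an arbitrarily large factor. For
persistence modules, the same method shows that the interleaving
distance equals the intrinsic matching distance, and it identifies the
largest stable distance over every field and in every degree.
\end{abstract}

\maketitle

\section*{Introduction}

Persistent homology describes a space carrying a function through the
homology of its lower level sets. When several quantities are measured
at once, the function takes values in $\R^n$ and these homology groups
form an $n$-parameter persistence module. Such a module is usually
summarized by its \emph{rank invariant} \cite{CZ}.

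A distance between such summaries should be \emph{stable}, so that a
perturbation of the function moves the summary by no more than its own
size. Subject to this, it should be as large as possible, since its
purpose is to tell different data apart. Cerri, Di Fabio, Ferri, Frosini
and Landi \cite{CDFFL} met the first requirement. They constructed the
matching distance $\Dm$ and proved its stability for all continuous
functions on triangulable spaces. Landi \cite{La} later bounded $\Dm$ by
the interleaving distance $d_I$ between modules. Other ways of comparing
rank invariants have followed: the erosion distance \cite{Fr,Pa,Pu}, the
landscape distance \cite{Vi1}, comparisons along monotone curves
\cite{SCM}, and, for generic functions with $n=2$, the coherent matching
distance \cite{CEF}.

Less is known about the second requirement. For $n=1$ the bottleneck
distance is optimal \cite{dAFL,Le}. For general $n$, Lesnick \cite{Le}
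proved that $d_I$ is the largest stable pseudodistance between
\emph{modules} when the field is prime and the degree is positive, and
conjectured that both restrictions can be dropped. But $d_I$ is not a
function of the rank invariants. A largest stable distance between rank
invariants exists for formal reasons, as a supremum. To our knowledge it
has not been identified for any $n\geq2$.

In this paper we identify it (Theorem \ref{Main}). It is the infimum
$\Do$ of the $\Dm$-lengths of paths of rank invariants. Thus every
stability theorem of the form proved in \cite{CDFFL}, for a distance
depending on the rank invariants alone, follows from the stability of
$\Do$. The gain over the matching, erosion and curve distances is not
bounded by any constant. As in \cite{CDFFL}, the functions need only be
continuous. We do not give an algorithm for $\Do$, but Proposition
\ref{Estimate} estimates it by the erosion distance, up to a factor of
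the best possible order.

The closest earlier result is due to Vipond \cite{Vi2}, who followed
work of Carri\`ere and Oudot on Reeb graphs \cite{CO}. He showed that,
for finitely presented modules, the infimum of the $\Dm$-lengths of
$d_I$-continuous paths lies between $d_I/34$ and $d_I$. Exact identities
between intrinsic metrics are known for finite one-parameter diagrams
\cite{AyN}, merge trees \cite{BG} and rectangle-decomposable modules
\cite{AlN}. Our Theorem \ref{Modules} replaces $34$ by $1$ and removes
finite presentation. It also describes the optimal distance between
modules in the cases left open by Lesnick, and shows that in degree zero
this distance can be strictly larger than $d_I$.

\section{Definitions and the Main Results}

We fix integers $n\geq1$, $k\geq0$ and a field $\K$. For $u,v\in\R^n$ we
write $u\preceq v$ (resp.\ $u\prec v$) if $u_i\leq v_i$ (resp.\
$u_i<v_i$) for all $i$. For $a\in\R$, the point $u+a$ is obtained by
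adding $a$ to each coordinate. We denote by $\lfloor u\rfloor_\theta$
the largest point of $\theta\mathbb{Z}^n$ that is $\preceq u$. Norms are
$\max$-norms, and distances may take the value $\infty$.

Let $\cC$ be the category of sets, or that of vector spaces over a
subfield of $\K$. Sets are needed for $k=0$. The \emph{size} of an
object is its cardinality or its dimension, and an object of size $0$ is
\emph{trivial}.

\begin{defn}[Admissible module]
A \emph{module} is a functor $M:(\R^n,\preceq)\to\cC$. For $u\preceq v$,
let $\rho_M(u,v)$ be the size of the image of $M(u)\to M(v)$. Given
$R\geq0$, we call $M$ \emph{$R$-bounded} if
\begin{itemize}
\item $M(u)$ is trivial whenever some $u_i<-R$, and
\item $M(u)\to M(v)$ is invertible whenever, for each $i$, either
$u_i=v_i$ or $R\leq u_i\leq v_i$.
\end{itemize}
We call $M$ \emph{admissible} if it is $R$-bounded for some $R$ and
$\rho_M(u,v)<\infty$ for all $u\prec v$. The \emph{rank invariant} of
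$M$ is the restriction of $\rho_M$ to the pairs $u\prec v$.
\end{defn}

We write $\K M$ for the module of $\K$-vector spaces obtained from $M$
by taking free vector spaces, or by extending scalars. This operation
commutes with images, so $\rho_{\K M}=\rho_M$.

A \emph{pair} $(X,\p)$ consists of a space $X$ homeomorphic to a finite
simplicial complex and a continuous function $\p:X\to\R^n$. Its lower
level sets $X\langle\p\preceq u\rangle$ give the \v{C}ech homology
module $H(X,\p):u\mapsto\check H_k(X\langle\p\preceq u\rangle;\K)$,
which is admissible by \cite[Lemma 2.1]{CDFFL}. Its rank invariant is
denoted by $\rho_{(X,\p)}$. As $(X,\p)$ ranges over all pairs, these
rank invariants form a set $\cR$, and the isomorphism classes of these
modules form a set $\cH$.

\begin{defn}[Stability]
A pseudodistance $d$ on $\cR$ is \emph{stable} if
$d(\rho_{(X,\p)},\rho_{(X,\psi)})\leq\|\p-\psi\|_\infty$ for all pairs
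$(X,\p)$, $(X,\psi)$. Stability on $\cH$ is defined in the same way.
\end{defn}

We recall the known distances. An \emph{$\e$-interleaving} of $M$ and
$M'$ consists of natural maps $M(u)\to M'(u+\e)$ and $M'(u)\to M(u+\e)$
whose two composites are structure maps. The infimum of such $\e$ is
$d_I(M,M')$. The \emph{erosion distance} $d_E(M,M')$ is the infimum of
the $\e\geq0$ such that
$$
\rho_M(u-\e,v+\e)\leq\rho_{M'}(u,v)\quad\text{and}\quad
\rho_{M'}(u-\e,v+\e)\leq\rho_M(u,v)
$$
for all $u\prec v$. If we ask for this only when $v=u+a$ with $a>0$, we
obtain the \emph{landscape distance} $d_\Lambda$.

A \emph{rising curve} is a map $\gamma:\R\to\R^n$ with
$\gamma(t)+a\preceq\gamma(t+a)$ for all $t$ and all $a\geq0$. If $M$ is
admissible, the one-parameter module $\K M\circ\gamma$ is q-tame, that
is, its maps between distinct parameters have finite rank. A q-tame
module has a persistence diagram, determined by these ranks, and the
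bottleneck distance $d_B$ between two diagrams equals the interleaving
distance between the modules \cite{CdSGO}. Put
$$
\Dc(M,M')=\sup_\gamma d_B(\K M\circ\gamma,\K M'\circ\gamma).
$$
Restricting the supremum to the lines $\gamma(t)=b+tl$ with
$\min_il_i=1$ gives $\Dm$; this normalization absorbs the weights used
in \cite{CDFFL}. By the Representation and Reduction Theorems of that
paper, $\Dm$ separates the points of $\cR$. We have
\begin{equation}\label{Order}
d_\Lambda\leq\Dm\leq\Dc\leq d_I,\qquad d_\Lambda\leq d_E\leq\Dc .
\end{equation}
Indeed, an $\e$-interleaving restricts to one along each rising curve.
An $\e$-interleaving along $\gamma$ gives the erosion inequalities at
$(u,v)$ when $\gamma$ passes through $u$ and $v$ and has velocity
$(1,\dots,1)$ before $u$ and after $v$.

All of these pseudodistances except $d_I$ depend only on rank
invariants. They are all stable, since $H(X,\p)$ and $H(X,\psi)$ are
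$\|\p-\psi\|_\infty$-interleaved.

The \emph{$d$-length} of a path $(x_t)$, defined on a compact interval,
is the supremum of $\sum_id(x_{t_{i-1}},x_{t_i})$ over all partitions of
the interval.

\begin{defn}[Intrinsic matching distance]
For $\rho,\rho'\in\cR$, let $\Do(\rho,\rho')$ be the infimum of the
$\Dm$-lengths of the $\Dm$-continuous paths in $\cR$ from $\rho$ to
$\rho'$.
\end{defn}

\begin{thm}[Optimal Stability Theorem]\label{Main}
For all $n$, $k$ and $\K$, the following statements hold.
\begin{enumerate}
\item[$(i)$] $\Do$ is a distance on $\cR$, and for all pairs $(X,\p)$,
$(X,\psi)$,
$$
\Do(\rho_{(X,\p)},\rho_{(X,\psi)})\leq
\max_{x\in X}\|\p(x)-\psi(x)\|_\infty .
$$
\item[$(ii)$] Every stable pseudodistance on $\cR$ is at most $\Do$.
Moreover, $\Do$ is also the length metric induced on $\cR$ by $d_E$.
\item[$(iii)$] If $n\geq2$, then for every integer $m\geq8$ there are
two functions on one space whose rank invariants satisfy
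$$
\max\{\Dm,d_E\}\leq\Dc\leq 16/m\qquad\text{and}\qquad\Do\geq 1/4.
$$
\end{enumerate}
\end{thm}

For modules we obtain the following companion result.

\begin{thm}[Isometry and Optimality for Modules]\label{Modules}
For all $n$, $k$ and $\K$, the following statements hold.
\begin{enumerate}
\item[$(i)$] A $d_I$-continuous path of admissible modules of
$\K$-vector spaces has the same length for $d_\Lambda$, $d_E$, $\Dm$ and
$d_I$. The infimum of the lengths of such paths from $M$ to $M'$ is
$d_I(M,M')$.
\item[$(ii)$] The infimum over those paths that stay in $\cH$ is the
largest stable pseudodistance on $\cH$. We denote it by $d_{opt}$.
\item[$(iii)$] If $k=0$ and $n\geq2$, there are two elements of $\cH$
with $d_I\leq1$ and $d_{opt}\geq3$.
\end{enumerate}
\end{thm}

\subsection{Outline of the argument}

The substance of Theorem \ref{Main} is $(ii)$. A path of rank invariants
comes with modules $M_t$, but with no maps between them, and the places
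where $M_t$ changes need not form a finite pattern. We convert the path
into a finite chain of two kinds of moves. One is an interleaving, which
can be realized by perturbing a function. The other replaces a module by
another with the same ranks, which no distance on $\cR$ can detect.

After a slight smoothing, all the changes of $M_t$ are recorded by a
bounded monotone integer function $h_t$ that moves with speed at most
one. From $h_t$ we build a monotone map $\alpha_t$, close to the
identity, whose image avoids the jumps of $h_t$. For $s$ near $t$, the
modules $M_t\circ\alpha_t$ and $M_s\circ\alpha_t$ have the same ranks,
while $M_s\circ\alpha_t$ and $M_s\circ\alpha_s$ are
$|s-t|$-interleaved. The error caused by the maps $\alpha_t$ is paid
only at the ends of a time interval, however many steps are taken inside
it. This is why no constant is lost.

\section{Properties of modules and of paths of modules}

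The goal of this section is the Chain Theorem \ref{Chain}, together with
the lemmas that carry it over to continuous functions.

\subsection{Properties of a single module}

The function $\rho_M$ is non-decreasing in its first variable and
non-increasing in its second. We shall also use the following facts.

\begin{lem}[Propagation]\label{Prop}
Let $x\preceq x'\preceq y\preceq y'$, with $\rho_M(x',y)<\infty$.
\begin{enumerate}
\item[$(i)$] If $\rho_M(x,y)=\rho_M(x',y)$, then
$\rho_M(x,z)=\rho_M(x',z)$ for all $z\succeq y$.
\item[$(ii)$] If $\rho_M(x',y)=\rho_M(x',y')$, then
$\rho_M(w,y)=\rho_M(w,y')$ for all $w\preceq x'$.
\end{enumerate}
\end{lem}
\begin{proof}
In $(i)$, $M(x)$ and $M(x')$ have the same image in $M(y)$. In $(ii)$,
the map $M(y)\to M(y')$ is injective on the image of $M(x')$, which
contains that of $M(w)$.
\end{proof}

\begin{lem}[Reindexing]\label{Reindex}
Let $\alpha,\beta:\R^n\to\R^n$ be monotone, with
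$\alpha(u)\preceq\beta(u+\e)$ and $\beta(u)\preceq\alpha(u+\e)$ for all
$u$. Then $M\circ\alpha$ and $M\circ\beta$ are $\e$-interleaved.
\end{lem}
\begin{proof}
The structure maps of $M$ provide the interleaving.
\end{proof}

For $a>0$, the \emph{smoothing} $S_aM$ is the module
$u\mapsto\operatorname{im}(M(u-a)\to M(u+a))$. Directly from the
definition, $\rho_{S_aM}(u,v)=\rho_M(u-a,v+a)$ for $u\preceq v$, and
$$
d_I(M,S_aM)\leq a,\qquad d_I(S_aM,S_aM')\leq d_I(M,M').
$$
If $M$ is admissible, then $S_aM$ is admissible and \emph{pointwise
finite}, meaning that all its values have finite size.

\begin{defn}[Height]
A \emph{height} is a monotone function $h:\R^n\to\{0,\dots,B\}$ such
that $h(u)$ depends only on the coordinatewise projection of $u$ onto
some fixed cube. It \emph{controls} $M$ if $M(u)\to M(v)$ is invertible
whenever $u\preceq v$ and $h(u)=h(v)$.
\end{defn}

\begin{lem}[Sampling]\label{Sampling}
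Fix $\delta>0$. To a height $h$ with values in $\{0,\dots,B\}$ associate
$$
j_h(u)=\min\{j\in\N:h(u+2(j+1)\delta)\leq j\},\qquad
\alpha_h(u)=u+(2j_h(u)+1)\delta,
$$
where $\N=\{0,1,\dots\}$. Then:
\begin{enumerate}
\item[$(i)$] $h(\alpha_h(u)-\delta)=h(\alpha_h(u)+\delta)$ for all $u$;
\item[$(ii)$] $\alpha_h$ is monotone, and if $\e\geq0$ and
$h(u)\leq h'(u+\e)$ for all $u$, then
$\alpha_h(u)\preceq\alpha_{h'}(u+\e)$ for all $u$;
\item[$(iii)$] if $N$ is admissible and pointwise finite, so is
$N\circ\alpha_h$, and $d_I(N,N\circ\alpha_h)\leq(2B+1)\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j=j_h(u)$, so that $j\leq B$. We have $h(u+2j\delta)\geq j$,
trivially if $j=0$ and by minimality otherwise. As
$h(u+2(j+1)\delta)\leq j$, both values equal $j$. This is $(i)$.

Let $e\succeq0$ be a vector with $h(w)\leq h'(w+e)$ for all $w$. Any $j$
satisfying the condition in the definition of $j_{h'}(u+e)$ satisfies
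the one for $j_h(u)$. Hence $j_h(u)\leq j_{h'}(u+e)$, which gives both
claims in $(ii)$.

In $(iii)$, the estimate follows from Lemma \ref{Reindex}. The module
$N\circ\alpha_h$ is bounded because $\alpha_h(u)-u$ is bounded and does
not change when a sufficiently large coordinate of $u$ is increased.
\end{proof}

The next lemma is the standard interpolation by Kan extension
\cite{CdSGO,BdSN}; see also \cite[Prop.~3.1]{AlN}. We recall the
construction in order to check admissibility.

\begin{lem}[Interpolation]\label{Interp}
Two $\e$-interleaved admissible modules $M,M'$ of vector spaces are
joined by admissible modules $M_t$, $0\leq t\leq\e$, with
$d_I(M_s,M_t)\leq|s-t|$.
\end{lem}
\begin{proof}
Let $f,f'$ be the interleaving. Define $M_t(u)$ as the quotient of
$M(u-t)\oplus M'(u-\e+t)$ that identifies the images of $x$ and $f(x)$
for $x\in M(u-2\e+t)$, and those of $y$ and $f'(y)$ for
$y\in M'(u-\e-t)$. The interleaving identities give $M_0\cong M$ and
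$M_\e\cong M'$. The structure maps of $M$ and $M'$ induce
$|s-t|$-interleavings. Finally, $M_t$ is the cokernel of a map between
admissible modules, so it is admissible.
\end{proof}

\subsection{Properties of paths}

Given modules $M_t$, we write $\rho_t$ for $\rho_{M_t}$. A path of
admissible modules, or of their rank invariants, is \emph{regular} if it
is continuous for $\Dm$ or for $d_E$. A regular path has the following
property: for fixed $t$, $u\prec v$ and $a>0$, all $s$ near $t$ satisfy
\begin{equation}\label{Weak}
\rho_s(u-a,v+a)\leq\rho_t(u,v),\qquad\rho_t(u-a,v+a)\leq\rho_s(u,v).
\end{equation}
For $d_E$ this is the definition. For $\Dm$, let $l$ be the direction of
the line through $u$ and $v$, with $\min_il_i=1$. An interleaving along
that line gives \eqref{Weak} as soon as
$\Dm(M_s,M_t)<a/\|l\|_\infty$.

We first show that lines of direction $(1,\dots,1)$ already determine
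the speed of a regular path.

\begin{lem}[Diagonal Speed]\label{Speed}
Let $(M_t)_{t\in[0,L]}$ be a regular path with
$d_\Lambda(M_s,M_t)\leq|s-t|$ for all $s,t$. Then
$d_E(M_s,M_t)\leq|s-t|$ for all $s,t$.
\end{lem}
\begin{proof}
Fix $c>1$ and put $\rho^\circ_t(u,v)=\max_{a>0}\rho_t(u-a,v+a)$, so that
$\rho_t^\circ\leq\rho_t$. We claim that, given $t$ and $u\prec v$, all
$s\neq t$ near $t$ satisfy
\begin{equation}\label{Local}
\rho_s(u-\e,v+\e)\leq\rho^\circ_t(u,v),\qquad\text{where }\e=c|s-t|.
\end{equation}

Choose $\kappa>0$ with $u+2\kappa\prec v$. As functions of $a,b>0$, the
integers $\rho_t(u-a,u+\kappa+b)$ and $\rho_t(v-\kappa-b,v+a)$ are
bounded and non-increasing. So both are constant on $(0,2\eta]^2$ for
some $\eta\in(0,\kappa)$. Set $q=u+\kappa+\eta$ and $p=v-\kappa-\eta$.
If $|s-t|<\e'<\e<\eta$, the assumption on $d_\Lambda$ gives
$$
\rho_t(u-\eta-\e',q+\e')\leq\rho_s(u-\eta,q)\leq\rho_s(u-\e,q)
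\leq\rho_t(u-\e+\e',q-\e').
$$
The outer terms are equal, so $\rho_s(u-\eta,q)=\rho_s(u-\e,q)$. In the
same way, $\rho_s(p,v+\e)=\rho_s(p,v+\eta)$. By Lemma \ref{Prop} and
then \eqref{Weak}, for $s$ near $t$,
$$
\rho_s(u-\e,v+\e)=\rho_s(u-\eta,v+\eta)\leq\rho_t(u-\eta/2,v+\eta/2).
$$
This proves \eqref{Local}.

Now fix $t_0$ and $u\prec v$. For $t\geq t_0$ put $u_t=u-c(t-t_0)$,
$v_t=v+c(t-t_0)$ and $\phi(t)=\rho^\circ_t(u_t,v_t)$. By \eqref{Local},
$\phi(s)\leq\phi(t)$ for all $s>t$ near $t$. Moreover, $\phi$ is lower
semicontinuous. Indeed, for some $a>0$ and all $s$ near $t$,
\eqref{Weak} gives
$$
\phi(t)=\rho_t(u_t-3a,v_t+3a)\leq\rho_s(u_t-2a,v_t+2a)
\leq\rho_s(u_s-a,v_s+a)\leq\phi(s).
$$
So $\{t\in[t_0,L]:\phi(t)\leq\phi(t_0)\}$ is closed and contains a right
neighborhood in $[t_0,L]$ of each of its points. It is therefore all of
$[t_0,L]$. Hence $\rho_t(u-\e,v+\e)\leq\rho_{t_0}(u,v)$ whenever
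$\e>c(t-t_0)$. Reversing time and letting $c\to1$ completes the proof.
\end{proof}

\begin{defn}[Links and chains]
Two pointwise finite admissible modules $A,A'$ form a \emph{rank link}
if $\rho_A(u,v)=\rho_{A'}(u,v)$ for all $u\preceq v$, and a \emph{linear
link} if $\K A\cong\K A'$. A \emph{chain} from $M$ to $M'$ is a sequence
of links $(A_1,A_1'),\dots,(A_r,A_r')$, with \emph{cost}
$$
d_I(M,A_1)+d_I(A_1',A_2)+\dots+d_I(A_r',M').
$$
The empty chain has cost $d_I(M,M')$. All modules and interleavings are
taken in the same category $\cC$. We denote the infimum of the costs by
$c_{rk}(M,M')$ for chains of rank links, and by $c_{lin}(M,M')$ for
chains of linear links.
\end{defn}

Both $c_{rk}$ and $c_{lin}$ are pseudodistances bounded above by $d_I$.

\begin{thm}[Chain Theorem]\label{Chain}
Let $(M_t)_{t\in[0,L]}$ be admissible modules with
$d_E(M_s,M_t)\leq|s-t|$ for all $s,t$. Then $c_{rk}(M_0,M_L)\leq L$. If
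the path $(\K M_t)$ is $d_I$-continuous, then also
$c_{lin}(M_0,M_L)\leq L$.
\end{thm}
\begin{proof}
\emph{Step 1: normalization.} Choose $R$ such that $M_0$ and $M_L$ are
$R$-bounded. For $T\geq0$, let $\tau_T:\R^n\to\R^n$ subtract $T$ from
the coordinates that are $<-R$, add $T$ to those that are $\geq R$, and
fix the others. If $M$ is $R'$-bounded and $T\geq R'$, then
$M\circ\tau_T$ is $R$-bounded, and its isomorphism class does not depend
on $T$. It is isomorphic to $M$ if $M$ is already $R$-bounded.

The map $\tau_T$ preserves $\preceq$ and $\prec$, and
$\tau_T(u)+\e\preceq\tau_T(u+\e)$ for $\e\geq0$. So this operation
preserves admissibility. Using a common $T$ for any two modules, we see
that it increases neither $d_E$ nor $d_I$. We may therefore assume that
all $M_t$ are $R$-bounded. Then:
\begin{enumerate}
\item[$(*)$] $\rho_t(x,y)$ is unchanged if coordinates of $x$ and $y$
are moved within $[R,\infty)$ or within $(-\infty,-R)$, provided that
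$x\preceq y$ before and after.
\end{enumerate}
After stretching time by a factor arbitrarily close to $1$, we may also
assume that
\begin{equation}\label{Erosion}
\rho_s(u-|s-t|,v+|s-t|)\leq\rho_t(u,v)
\qquad\text{for all }s,t\text{ and all }u\prec v.
\end{equation}
Fix $\sigma>0$ and put $N_t=S_{2\sigma}M_t$. The modules $N_t$ satisfy
the analogue of \eqref{Erosion} for all $u\preceq v$.

\smallskip
\emph{Step 2: heights.} We show that each $t_0\in[0,L]$ has an interval
neighborhood $J$ in $[0,L]$ with the following property. There are
heights $h_t$ controlling $N_t$, for $t\in J$, with a common bound $B$,
such that
\begin{equation}\label{Moving}
h_s(u)\leq h_t(u+|s-t|)\qquad\text{for all }s,t\in J\text{ and all }u.
\end{equation}

Let $\bar u$ be the projection of $u$ onto $[-R-4\sigma,R+4\sigma]^n$,
let $g(u)=\lfloor\bar u\rfloor_\sigma$, and let $G$ be the finite set of
values of $g(\cdot)$. For $g\in G$, the function
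$b\mapsto\rho_{t_0}(g-b,g+b)$ is monotone and takes finitely many values
on $[\sigma/2,\sigma]$. Hence there is an interval
$[a-2\eta,a+2\eta]\subseteq[\sigma/2,\sigma]$, with $\eta>0$, on which
each of these functions has a constant value $r_g$. Let
$J=\{t\in[0,L]:|t-t_0|\leq\eta/2\}$. By \eqref{Erosion} and
monotonicity,
$$
\rho_t(g-a+b,g+a+b')=r_g\qquad\text{for }t\in J,\ |b|,|b'|\leq\eta .
$$
Let $s,t\in J$ and $\e=|s-t|\leq\eta$. For $w\preceq g-a$ and
$z\succeq g+a$, Lemma \ref{Prop} and \eqref{Erosion} now give
\begin{equation}\label{Anchors}
\begin{aligned}
\rho_s(w,g+a)&=\rho_s(w,g+a+\e)\leq\rho_t(w+\e,g+a),\\
\rho_t(g-a,z+\e)&=\rho_t(g-a-\e,z+\e)\leq\rho_s(g-a,z).
\end{aligned}
\end{equation}

Let $r=\max_gr_g$, and let $\nu:G\to\N$ be monotone and injective. With
$g=g(u)$, define
$$
h_t(u)=(2r+1)\nu(g)+\rho_t(\bar u-2\sigma,g+a)
+\bigl(r-\rho_t(g-a,\bar u+2\sigma)\bigr).
$$
Since $\bar u-2\sigma\preceq g-a$ and $g+a\preceq\bar u+2\sigma$, the
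last two summands lie in $[0,r]$. So the $h_t$ have a common bound, and
$h_s(u)<h_t(v)$ for all $s,t\in J$ whenever $u\preceq v$ and
$g(u)\neq g(v)$. Where $g(u)$ is constant, both summands are
non-decreasing in $u$. Thus $h_t$ is a height.

It remains to check \eqref{Moving} when $g(u)=g(u+\e)$. Apply
\eqref{Anchors} with $w=\bar u-2\sigma$ and $z=\bar u+2\sigma$. In each
coordinate where $\bar u+\e$ and $\overline{u+\e}$ differ, either both
are $\geq R+4\sigma$ or both are $<-R-3\sigma$. By $(*)$, we may replace
the first point by the second in the resulting inequalities, and
\eqref{Moving} follows.

To see that $h_t$ controls $N_t$, let $u\preceq v$ with $h_t(u)=h_t(v)$.
Then $g(u)=g(v)$, and each summand of $h_t$ takes the same value at $u$
and $v$. Lemma \ref{Prop} gives
$$
\rho_t(\bar u-2\sigma,\bar u+2\sigma)
=\rho_t(\bar u-2\sigma,\bar v+2\sigma)
=\rho_t(\bar v-2\sigma,\bar v+2\sigma).
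$$
By $(*)$ the bars can be removed. The three numbers are then the sizes
of the source, the image and the target of $N_t(u)\to N_t(v)$. They are
finite, so this map is invertible.

\smallskip
\emph{Step 3: links.} Fix $\delta>0$, and let $\alpha_t=\alpha_{h_t}$ be
given by the Sampling Lemma \ref{Sampling}. Let $s,t\in J$ with
$\e=|s-t|\leq\delta/2$. For $x$ in the image of $\alpha_t$, inequality
\eqref{Moving} gives
$$
h_t(x-\delta)\leq h_s(x-\delta/2)\leq h_s(x+\delta/2)\leq h_t(x+\delta),
$$
and the outer terms are equal. So all structure maps of $N_s$ and of
$N_t$ within the cube $[x-\delta/2,x+\delta/2]$ are invertible. For
$x\preceq y$ in the image of $\alpha_t$, it follows that
$$
\rho_{N_s}(x,y)=\rho_{N_s}(x-\e,y+\e)\leq\rho_{N_t}(x,y)
=\rho_{N_t}(x-\e,y+\e)\leq\rho_{N_s}(x,y).
$$
Hence $N_t\circ\alpha_t$ and $N_s\circ\alpha_t$ form a rank link.

Suppose that $(\K M_t)$ is $d_I$-continuous, hence uniformly so. If
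$|s-t|$ is small enough, there is a $\delta/4$-interleaving $f,f'$ of
$\K N_t$ and $\K N_s$. For $x$ in the image of $\alpha_t$, the
composites $f'_{x+\delta/4}\circ f_x$ and $f_x\circ f'_{x-\delta/4}$ are
invertible, so $f_x$ is invertible. Compose $f_x$ with the inverse of
$\K N_s(x)\to\K N_s(x+\delta/4)$. The result is an isomorphism
$\K N_t(x)\to\K N_s(x)$, natural in $x$. In this case the link is
therefore linear.

\smallskip
\emph{Step 4: summation.} Let $c$ denote $c_{rk}$ or $c_{lin}$,
according to the claim being proved. By \eqref{Moving} and Lemmas
\ref{Sampling}$(ii)$ and \ref{Reindex}, the modules $N_s\circ\alpha_t$
and $N_s\circ\alpha_s$ are $|s-t|$-interleaved. With Step 3, this gives
$$
c(N_t\circ\alpha_t,N_s\circ\alpha_s)\leq|s-t|
$$
for all sufficiently close $s,t\in J$. By subdivision it holds for all
$s,t\in J$. Therefore $c(N_t,N_s)\leq|s-t|+2(2B+1)\delta$. Neither $J$
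nor $B$ depends on $\delta$, so $c(N_t,N_s)\leq|s-t|$ on $J$.

By compactness, $[0,L]$ has a partition each of whose intervals lies in
some $J$. Hence $c(N_0,N_L)\leq L$ and $c(M_0,M_L)\leq L+4\sigma$. As
$\sigma$ is arbitrary, the theorem follows.
\end{proof}

\subsection{From modules to continuous functions}

Let $\F$ be the prime field of $\K$. In this subsection $\cC$ is the
category of $\F$-vector spaces if $k\geq1$, and that of sets if $k=0$.
Accordingly, let $P(X,\p)(u)$ be the singular homology group
$H_k(X\langle\p\preceq u\rangle;\F)$, or the set of path components of
$X\langle\p\preceq u\rangle$.

A \emph{finite presentation} consists of finitely many generators and
relations, each with a grade in $\R^n$. A relation equates two linear
combinations of generators (two generators, for sets), and its grade is
$\succeq$ the grades of the generators involved. The value of the
presented module at $u$ is given by the generators and relations of
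grade $\preceq u$.

Suppose that $A$ is pointwise finite, and that for some finite product
grid $A(u)$ is the value at the largest grid point $\preceq u$, and is
trivial if there is none. Then $A$ is finitely presented: take
generators at the grid points, and the structure maps between them as
relations. In particular, $A\circ\lfloor\cdot\rfloor_\theta$ is finitely
presented for every pointwise finite admissible $A$. By Lemma
\ref{Reindex}, it is $\theta$-interleaved with $A$.

Linear interpolation of vertex values can change multidimensional
persistent homology. This was observed and remedied in \cite{CEFKL}, and
the next lemma is a variant of that remedy.

\begin{lem}[Extension]\label{Extension}
Let $f,f'$ be maps from the vertices of a finite simplicial complex
$\Gamma$ to $\R^n$. There are continuous functions $\hat f,\hat f'$ on
$|\Gamma|$ with $\|\hat f-\hat f'\|_\infty\leq\|f-f'\|_\infty$ such that
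the following holds for $f$, and likewise for $f'$.
\begin{enumerate}
\item[$(i)$] On each simplex, $\hat f_i$ lies between the extreme values
of $f_i$ on its vertices.
\item[$(ii)$] For every $u$, the set
$|\Gamma|\langle\hat f\preceq u\rangle$ deformation retracts onto the
full subcomplex $\Gamma_u$ spanned by the vertices $w$ with
$f(w)\preceq u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda_w$ be the barycentric coordinates, and let
$\mu_w=\lambda_w/\max_{w'}\lambda_{w'}$. Choose $C$ larger than the
oscillation of every $f_i$ and $f'_i$, and set
$$
\hat f_i(x)=\max_w\{f_i(w)-C(1-\mu_w(x))\}.
$$
Define $\hat f'$ in the same way. The norm estimate is clear. Some
vertex has $\mu_w(x)=1$, and no vertex with $\mu_w(x)=0$ attains the
maximum. This gives $(i)$, so $\Gamma_u$ lies in the lower level set.

If $\hat f(x)\preceq u$, every vertex with $\mu_w(x)=1$ belongs to
$\Gamma_u$. Multiply the coordinates of $x$ at the vertices outside
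$\Gamma_u$ by $1-s$, for $0\leq s\leq1$, and renormalize. No $\mu_w$
increases, so this deformation stays in the lower level set. It fixes
$\Gamma_u$ and ends in $\Gamma_u$, which proves $(ii)$.
\end{proof}

By $(ii)$, the module $P(|\Gamma|,\hat f)$ is finitely presented, and
$\K P(|\Gamma|,\hat f)\cong H(|\Gamma|,\hat f)$. By $(i)$, applied to
fine triangulations, every continuous $\p$ on $X$ is a uniform limit of
functions $\hat f$. It follows that, for every pair, $P(X,\p)$ is
admissible and
\begin{equation}\label{Zero}
d_I(\K P(X,\p),H(X,\p))=0 .
\end{equation}

The proof of the following lemma is Lesnick's construction \cite{Le},
adapted to sets and to continuous functions on finite complexes.

\begin{lem}[Realization]\label{Realization}
If $A,A'$ are finitely presented and $\e$-interleaved, there are pairs
$(X,\p)$, $(X,\psi)$ with $\|\p-\psi\|_\infty\leq\e$ such that
$P(X,\p)\cong A$, $P(X,\psi)\cong A'$, $H(X,\p)\cong\K A$ and
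$H(X,\psi)\cong\K A'$.
\end{lem}
\begin{proof}
Let $f,f'$ be the interleaving. Take the disjoint union of presentations
of $A$ and $A'$. Add a relation $x=f(x)$ for each generator $x$ of $A$,
where $f(x)$ is written in the generators of $A'$ of grade
$\preceq\operatorname{gr}x+\e$. Likewise add a relation $y=f'(y)$ for
each generator $y$ of $A'$.

Grade this presentation as follows. Keep the grades of $A$ and raise
those of $A'$ by $\e$. Give $y=f'(y)$ the grade $\operatorname{gr}y+\e$,
and give $x=f(x)$ the grade $\operatorname{gr}x+2\e$. The relations
$y=f'(y)$ eliminate the generators of $A'$. The relations of $A'$ then
hold by naturality of $f'$, and the relations $x=f(x)$ hold by the
interleaving identity. So this grading presents $A$. The symmetric
grading presents $A'$, and corresponding grades differ by $\e$.

If $k=0$, form a graph with a vertex for each generator and an edge for
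each relation, and subdivide it into a simplicial complex. If $k\geq1$,
form a wedge of $k$-spheres, one for each generator, and give the base
point a common grade below all others in both gradings. As $\F$ is
prime, each relation can be written with integer coefficients. Attach a
$(k+1)$-cell along a map with these degrees into the spheres involved.
To obtain a simplicial complex, choose this map simplicial, glue in its
simplicial mapping cylinder, and cone off the free end.

Give each simplex the grade of the cell it belongs to. In either grading
the simplices of grade $\preceq u$ form a subcomplex. Their components,
or their $k$th homology groups over $\F$, form the presented module. The
grades are functions on the vertices of the barycentric subdivision, and
Lemma \ref{Extension} turns them into $\p$ and $\psi$.
\end{proof}

\begin{lem}[Transfer]\label{Transfer}
Let $(X,\p)$, $(Y,\psi)$ be pairs, and put $M=P(X,\p)$,
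$M'=P(Y,\psi)$. If $d$ is stable on $\cR$, then
$d(\rho_{(X,\p)},\rho_{(Y,\psi)})\leq c_{rk}(M,M')$. If $d$ is stable on
$\cH$, then $d(H(X,\p),H(Y,\psi))\leq c_{lin}(M,M')$.
\end{lem}
\begin{proof}
By Lemma \ref{Realization}, each finitely presented $A$ determines
elements $\rho_A\in\cR$ and $\K A\in\cH$. By the same lemma and
stability, the pseudodistance that $d$ induces on finitely presented
modules is at most $d_I$. It vanishes on links of the relevant kind.

Take a chain from $M$ to $M'$ with $r$ links, and let $\theta>0$.
Compose the modules of every link with $\lfloor\cdot\rfloor_\theta$.
They become finitely presented and still form links. Replace $\p$ and
$\psi$ by functions of the form $\hat f$ within distance $\theta$. The
cost of the chain increases by at most $2(r+1)\theta$, and the value of
$d$ between its ends changes by at most $2\theta$. Apply the triangle
inequality along the new chain and let $\theta\to0$.
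\end{proof}

\section{Proofs of the Optimal Stability Theorem \ref{Main} and of
Theorem \ref{Modules}}

We begin with a remark on parameters. A regular path is
$d_\Lambda$-continuous. If its $d_\Lambda$-length $\ell$ is finite, the
length $\ell(t)$ covered up to time $t$ is continuous. For $\theta>0$,
the map $t\mapsto\ell(t)+\theta t$ is then a homeomorphism onto an
interval. So the path can be parameterized by $[0,L]$, with $L$
arbitrarily close to $\ell$, in such a way that Lemma \ref{Speed}
applies.

\begin{proof}[Proof of Theorem \ref{Main}]
$(i)$ Reversal and concatenation of paths show that $\Do$ is a
pseudodistance. It is a distance because $\Do\geq\Dm$. Since $\Dm$ is
stable, the rank invariants of $(1-t)\p+t\psi$ form a $\Dm$-continuous
path of length at most $\|\p-\psi\|_\infty$.

$(ii)$ Let $d$ be stable on $\cR$, and consider a regular path in $\cR$
from $\rho$ to $\rho'$, of $d_\Lambda$-length $\ell$. We claim that
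\begin{equation}\label{Key}
d(\rho,\rho')\leq\ell .
\end{equation}
We may assume $\ell<\infty$. Parameterize the path as above by
$(\rho_t)_{t\in[0,L]}$. Lemma \ref{Speed} gives
$d_E(\rho_s,\rho_t)\leq|s-t|$. For each $t$ choose any pair
$(X_t,\p_t)$ with rank invariant $\rho_t$, and put $M_t=P(X_t,\p_t)$. By
\eqref{Zero}, $d_E(M_s,M_t)\leq|s-t|$. The Transfer Lemma \ref{Transfer}
and the Chain Theorem \ref{Chain} yield
$d(\rho,\rho')\leq c_{rk}(M_0,M_L)\leq L$. This proves \eqref{Key}.

Since $d_\Lambda\leq\Dm$, it follows that $d\leq\Do$. Since
$d_\Lambda\leq d_E$, it also follows that $d$ is at most the length
metric of $d_E$. That length metric is stable by the argument for $(i)$.
So it too is the largest stable pseudodistance, and it equals $\Do$.

$(iii)$ This is proved in Example \ref{Rotating}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Modules}]
$(i)$ In the category of $\K$-vector spaces a linear link is a pair of
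isomorphic modules, so $c_{lin}=d_I$. A $d_I$-continuous path is
regular. By Lemma \ref{Speed} and Theorem \ref{Chain}, the interleaving
distance between the ends of any subpath is at most the
$d_\Lambda$-length of that subpath. Summing over a partition, the
$d_I$-length of the path is at most its $d_\Lambda$-length. By
\eqref{Order}, the four lengths agree. The last claim follows from the
triangle inequality and Lemma \ref{Interp}.

$(ii)$ Linear homotopies of functions show that $d_{opt}$ is stable. Let
$d$ be stable on $\cH$, and let $(H(X_t,\p_t))$ be a $d_I$-continuous
path. By \eqref{Zero}, the path $(\K P(X_t,\p_t))$ is $d_I$-continuous
too. The proof of \eqref{Key} therefore applies with $c_{lin}$ in place
of $c_{rk}$, and gives $d\leq d_{opt}$.

$(iii)$ This is proved in Example \ref{DegreeZero}.
\end{proof}

\begin{rem}
As in \cite{dAFL,Le}, our notion of stability lets the space vary,
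whereas the theorem of \cite{CDFFL} is stated for one space $X$ at a
time. For $X=[0,1]^{2k+3}$, the distance $\Do$ is optimal in that
stricter sense as well. Indeed, for large $u$, every module in a chain
of finite cost starting at $P(X,\p)$ has the value $0$ if $k\geq1$, and
a single point if $k=0$. The complex in Lemma \ref{Realization} has
dimension at most $k+1$, so a subdivision of it is a subcomplex of a
triangulation of $X$. Giving the remaining simplices one large grade
does not change the modules. Hence Lemma \ref{Transfer} and \eqref{Key}
hold for any $d$ that is defined and stable just for functions on $X$.
We make no such claim for an arbitrary fixed space.
\end{rem}

We finish by bounding the gap between $\Do$ and the erosion distance.
The next proposition applies, for instance, to $\p=\hat f$ on a complex
with $B$ vertices, where $h(u)$ is the number of vertices of $\Gamma_u$.

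\begin{prop}[Comparison with Erosion]\label{Estimate}
Suppose that $P(X,\p)$ is pointwise finite and is controlled by a height
$h$ with values in $\{0,\dots,B\}$. Then, for $\rho=\rho_{(X,\p)}$ and
every $\rho'\in\cR$,
$$
d_E(\rho,\rho')\leq\Do(\rho,\rho')\leq(8B+5)\,d_E(\rho,\rho').
$$
For $n\geq2$, the factor $8B+5$ cannot be replaced by one that is
$o(B)$.
\end{prop}
\begin{proof}
The first inequality holds because $d_E$ is stable. Write
$\rho'=\rho_{(Y,\psi)}$, $M=P(X,\p)$ and $M'=P(Y,\psi)$. Let
$\e>d_E(\rho,\rho')=d_E(M,M')$, and take $\alpha=\alpha_h$ with
$\delta=2\e$. For $x\preceq y$ in the image of $\alpha$,
$$
\rho_M(x,y)=\rho_M(x-2\e,y+2\e)\leq\rho_{M'}(x-\e,y+\e)\leq\rho_M(x,y).
$$
So $M\circ\alpha$ and $(S_\e M')\circ\alpha$ form a rank link. This
gives a chain of cost at most $2(2B+1)\delta+\e=(8B+5)\e$, and Lemma
\ref{Transfer} applies to $d=\Do$. The last claim follows from Example
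\ref{Rotating}, where $B=2m+2$.
\end{proof}

\appendix
\section{Two examples}

In the first example a persistence diagram rotates slowly as the line
moves. On each curve it stays close to a fixed diagram, but no short
path can undo the whole rotation. The idea of following diagram points
as the line varies comes from the study of coherent matchings
\cite{CEF}.

\begin{ex}\label{Rotating}
Let $n\geq2$, $m\geq8$ and $R=7m+10$. Put $\xi(u)=(u_1-u_2)/2$ and
$\zeta(u)=(u_1+u_2)/2$, so that $u\preceq v$ implies
$|\xi(v)-\xi(u)|\leq\zeta(v)-\zeta(u)$. For $\omega\in\{0,1\}$ and an
integer $j$, considered modulo $m$, let
$\vartheta_j^\omega(u)=(2\pi j+\omega\xi(u))/m$ and
$$
I_j^\omega=\{u\in[-R,R)^n:
\cos\vartheta^\omega_j(u)\leq\zeta(u)<8+\sin\vartheta^\omega_j(u)\}.
$$
The sets $\{\zeta\geq\cos\vartheta_j^\omega\}$ and
$\{\zeta\geq8+\sin\vartheta_j^\omega\}$ are upper sets, so $I_j^\omega$
is order-convex.

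Define a module of sets by $Z^\omega(u)=\{*\}\cup\{j:u\in I_j^\omega\}$
if all $u_i\geq-R$, and $Z^\omega(u)=\emptyset$ otherwise. Its structure
maps fix $*$, and send $j$ to $j$ when possible and to $*$ otherwise.
Then $\K Z^\omega$ is the direct sum of the indicator modules of
$[-R,\infty)^n$ and of the sets $I_j^\omega$. Sending everything to $*$
gives a $5$-interleaving of $Z^0$ and $Z^1$.

Apply Lemma \ref{Realization} to the modules
$Z^\omega\circ\lfloor\cdot\rfloor_{1/m}$, linearized over $\F$ if
$k\geq1$. We obtain two functions on one space, with rank invariants
$\rho^0$ and $\rho^1$. Each of the two modules is controlled by a height
with $B=2m+2$. To define it, project $\lfloor u\rfloor_{1/m}$ onto
$[-R-1,R+1]^n$, and count the sets containing this point among the $2m$
upper sets above, $[-R,\infty)^n$ and $\{\max_iu_i\geq R\}$.

\smallskip
\emph{The bound $\Dc(\rho^0,\rho^1)\leq16/m$.} It suffices to show that
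$\Dc(Z^0,Z^1)\leq14/m$. Let $\gamma$ be a rising curve. If it misses the
slab $\{-1\leq\zeta\leq9\}$, the two restrictions coincide. Otherwise
$\xi$ varies by at most $10$ on the part of $\gamma$ in the slab. So
there is an integer $e$ such that, on this part,
$|\vartheta_j^1-\vartheta^0_{j+e}|\leq(10+\pi)/m<14/m$ for all $j$.

Now $\zeta\circ\gamma$ increases at rate at least $1$. Hence the times
at which $\gamma$ enters $\{\zeta\geq\cos\vartheta^1_j\}$ and
$\{\zeta\geq\cos\vartheta^0_{j+e}\}$ differ by at most $14/m$. The same
holds with $8+\sin$ in place of $\cos$. Projecting these times onto the
closure of the interval $\gamma^{-1}([-R,R)^n)$ does not increase the
differences. Matching $I_j^1$ with $I^0_{j+e}$ proves the bound.

\smallskip
\emph{The bound $\Do(\rho^0,\rho^1)\geq1/4$.} Suppose that it fails.
Take a path of length less than $1/4$, and extend it at each end by a
path of length at most $1/m$ from Lemma \ref{Interp}. After
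reparameterization, we have admissible modules $(M_t)_{t\in[0,L]}$ from
$\K Z^0$ to $\K Z^1$, with $L\leq1/2$ and $\Dm(M_s,M_t)\leq|s-t|$.

For $x\in[0,7m]$, let $E(x,t)$ be the diagram of $M_t$ along the line
$y\mapsto(x,-x,0,\dots,0)+y$. The structure maps of $M_t$ interleave its
restrictions to two such lines, so
$$
d_B(E(x,t),E(x',t'))\leq|x-x'|+|t-t'|.
$$
Identify the plane of the diagrams with $\mathbb{C}$. The finite
off-diagonal points of $E(x,0)$ are $8\mathrm{i}+\exp(2\pi\mathrm{i}j/m)$,
and those of $E(x,L)$ are $8\mathrm{i}+\exp(\mathrm{i}(2\pi j+x)/m)$.

Every $E(x,t)$ is within $1/2$ of $E(x,0)$. So it has exactly $m$ finite
points $z_1,\dots,z_m$ of persistence greater than $5$, and its other
finite points have persistence at most $1$. Moreover,
$|z_j-8\mathrm{i}|\geq1-\sqrt2/2>1/4$. A matching of small cost between
two of these diagrams must pair the points $z_j$ among themselves.
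Therefore $\prod_j(z_j-8\mathrm{i})$ is continuous and nowhere zero on
the rectangle $[0,7m]\times[0,L]$. Let $\Theta(x,t)$ be a continuous
argument of this product.

When $t$ changes by a small amount $a$, each $z_j$ moves by at most
$\sqrt2\,a$, so the argument of $z_j-8\mathrm{i}$ changes by at most
$6a$. Hence $|\Theta(x,L)-\Theta(x,0)|\leq6mL\leq3m$ for all $x$. As
$\Theta(x,0)$ is constant, $|\Theta(7m,L)-\Theta(0,L)|\leq6m$. But the
description of $E(x,L)$ gives $\Theta(7m,L)-\Theta(0,L)=7m$, a
contradiction.
\end{ex}

The second example uses a known device: an interleaving given by an
invertible $3\times3$ matrix that induces no matching of summands
\cite{Bj,BBK}. Our observation is that in degree zero such matchings
define a stable pseudodistance.

\begin{ex}\label{DegreeZero}
Let $k=0$ and $n\geq2$. If $X_1,\dots,X_r$ are the components of $X$,
put $V_i=\{u:X_i\langle\p\preceq u\rangle\neq\emptyset\}$. The image of
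$H(X,\p)$ in its direct limit $\check H_0(X;\K)$ is the direct sum of
the indicator modules $\K_{V_i}$ of these upper sets. Each summand has
endomorphism ring $\K$. By the Krull--Schmidt--Azumaya theorem, the
multiset $\{V_i\}$ depends only on the isomorphism class of $H(X,\p)$.

For two elements of $\cH$, let $d$ be the infimum of the $\e$ for which
there is a bijection $V\leftrightarrow V'$ between their multisets with
$V+\e\subseteq V'$ and $V'+\e\subseteq V$. Matching each component with
itself shows that $d$ is stable. Hence $d\leq d_{opt}$.

For $x\in[0,3]^4$ let $U(x)$ be the upper set generated by the four
points $(10l,-10l,0,\dots,0)+x_l$, $l=1,\dots,4$. For $0\leq\e\leq3$, we
have $U(x)+\e\subseteq U(y)$ if and only if $y\preceq x+\e$. Take
\begin{gather*}
a_1=(2,1,2,1),\qquad a_2=(0,1,2,3),\qquad a_3=(2,3,0,1),\\
b_1=(1,2,1,2),\qquad b_2=(1,2,3,0),\qquad b_3=(3,0,1,2).
\end{gather*}
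The modules $M=\bigoplus_i\K_{U(a_i)}$ and $M'=\bigoplus_j\K_{U(b_j)}$
are linearizations of finitely presented modules of sets, so they belong
to $\cH$. Consider the mutually inverse matrices
$$
\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix},\qquad
\begin{pmatrix}-1&1&1\\1&0&-1\\1&-1&0\end{pmatrix}.
$$
The entry $(j,i)$ of the first is non-zero only if $b_j\preceq a_i+1$.
The entry $(i,j)$ of the second is non-zero only if $a_i\preceq b_j+1$.
They therefore define a $1$-interleaving of $M$ and $M'$.

On the other hand, $\|a_i-b_j\|_\infty=3$ for all $i,j\in\{2,3\}$, and
every bijection contains such a pair. So
$d_{opt}(M,M')\geq d(M,M')\geq3$.

With path components in place of components, $d$ is also defined and
stable for the singular homology of arbitrary spaces. Thus the
universality of $d_I$ conjectured in \cite{Le} fails in degree zero over
every field.
\end{ex}

\end{document}
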